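\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{problem}{PROBLEM}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lem}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{cor}[thm]{COROLLARY}
\theoremstyle{definition}
\newtheorem{defn}[thm]{DEFINITION}
\newtheorem{remark}[thm]{REMARK}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\tT}{\widetilde T}
\newcommand{\hA}{\widehat A}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}

\title[$F$-equivalence for parabolic systems]{$F$-equivalence for parabolic systems:\\ necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

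\begin{document}

\begin{abstract}
We determine when a feedback and an isomorphism can turn a parabolic control system $(A,B)$ into a given target that differs from $A$ in finitely many modes. Boulard and Hayat reached the target obtained by shifting the low frequencies, for almost every shift, when $A$ has a Riesz basis of eigenvectors and the inputs are decoupled. We show that the Fattorini--Hautus condition is necessary and sufficient, for every analytic generator with compact resolvent and every shift outside an explicit discrete set. For finitely many inputs, and for a class containing their operators and the usual non-self-adjoint elliptic ones, we then classify all reachable finite modifications of $A$, with no controllability or non-resonance assumption. This is an infinite-dimensional version of Rosenbrock's theorem. Finally we study the customary condition $TB=B$. For decoupled inputs we find exactly which shifts allow it. For coupled inputs it is generically impossible as soon as one low eigenvalue has multiplicity smaller than the number of inputs.
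\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be a parabolic operator on a space $H$, let $B$ be a possibly unbounded control operator, and consider
\begin{equation}\label{eq:sys}
\partial_t y=Ay+Bu.
\end{equation}
One way to find a feedback $u=Ky$ with a prescribed decay rate is to solve a stronger problem, which in finite dimension goes back to Brunovsk\'y \cite{Bru}.

\begin{problem}[$F$-equivalence]\label{pb}
Given a target operator $D$, find a feedback $K$ and an isomorphism $T$ such that $T(A+BK)=DT$.
\end{problem}

For matrices, the reachable targets are described by the theorem of Rosenbrock \cite{Rosenbrock}, which Zaballa \cite{Zab} extended to uncontrollable pairs. For PDE the problem is also known as Fredholm backstepping \cite{CL,GHXZ}. One usually takes $D=A-\lambda$ and adds the normalization $TB=B$, which makes the equations linear. Abstract results for this target are due to Hayat and Loko \cite{HL} and to Gagnon, Hayat, Marx, Xiang and Zhang \cite{GHMXZ}. They require a Riesz basis of eigenvectors, a gap condition of one-dimensional type, and two-sided bounds on the coefficients of $B$. Two-input systems have been treated by Bhan, Krstic and Shi \cite{BKS} and by Krstic \cite{Krs}, after a preliminary feedback that reduces them to one input. A necessary and sufficient condition on $(A,B,D)$ for the normalized problem is asked for in \cite{GHXZ}.

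The closest work to ours is that of Boulard and Hayat \cite{BH}. They use the target $D_\mu$ obtained by shifting by $-\mu$ only the eigenvalues with real part at least $-\lambda$. This removes the gap condition and the bounds on $B$. Their main result \cite[Theorem 3.2]{BH} has three restrictions. The operator $A$ must have a Riesz basis of eigenvectors. Their hypothesis $(H_B)$ confines each input to its own invariant subspace. Lastly, the conclusion holds for almost every $\mu$ only. Our first result removes the first two restrictions and makes the third explicit (see Theorem \ref{thm:exist}).

\begin{thm}\label{thm:i1}
Let $A$ generate an analytic semigroup and have compact resolvent. The Fattorini--Hautus condition on $\{\re z\ge-\lambda\}$ holds if and only if Problem \ref{pb} with $D=D_\mu$ is solvable for every $\mu$ outside an explicit discrete set of resonances.
\end{thm}

This leaves open the resonant shifts, and all other targets. The next theorem is our main result (see Theorem \ref{thm:class}). It covers every operator considered in \cite{BH}.

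\begin{thm}\label{thm:i2}
Let $A$ be a tame parabolic operator (Definition \ref{def:tame}), and let $B$ be any control operator with $m$ inputs. Let $D$ be any operator that differs from $A$ in finitely many modes. Then Problem \ref{pb} is solvable if and only if the Jordan structure of $D$ contains that of the uncontrollable part, has the right total multiplicity, and satisfies $m$ explicit inequalities. In that case it is solvable with a feedback that involves only finitely many modes.
\end{thm}

Neither theorem asserts that $TB=B$. The last result shows that this omission is forced (see Theorem \ref{thm:norm}).

\begin{thm}\label{thm:i3}
Let $A$ have a Riesz basis of eigenvectors. Under $(H_B)$, the shifts $\mu$ for which $TB=B$ can be imposed form the complement of an explicit discrete set. On the other hand, if one low eigenvalue has multiplicity smaller than $m$, then for a residual set of operators $B$ it cannot be imposed for any $\mu>0$.
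\end{thm}

Let us separate what is classical from what is new.
\begin{itemize}
\item[--] The link between stabilizability and the Fattorini--Hautus condition is known; see Badra and Takahashi \cite{BT}. The proof of Theorem \ref{thm:i1} combines modal decomposition \cite{Tri}, polynomial matrix fractions \cite{Kai} and the Sylvester equation \cite{Rosenblum}. A Sylvester equation is also solved, mode by mode, in \cite{BH}.
\item[--] The sufficiency in Theorem \ref{thm:i2} comes from the Rosenbrock--Zaballa theorem for a modal truncation. Rosenbrock's theorem is applied in this way to a particular system in \cite{RP}. The main new point is the necessity, since a general feedback uses infinitely many modes and does not reduce to any truncation. We obtain it from a Liouville theorem for the exterior powers of $I-K(z-A)^{-1}B$. Liouville arguments based on area estimates for Cauchy transforms are known from the theory of rank-one perturbations \cite{Bar}.
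\item[--] Related results concern a single input and separated eigenvalues \cite{Sun,XS}, spectra of bounded operators $A+BK$ \cite{GRS}, and Jordan chains at a single eigenvalue \cite{BLMT}. To our knowledge, Theorems \ref{thm:i2} and \ref{thm:i3} do not appear in the literature.
\end{itemize}
We do not classify targets that move infinitely many eigenvalues, such as $A-\lambda$. We also do not know whether tameness can be dropped from the necessity part of Theorem \ref{thm:i2}.

Section \ref{sec:set} fixes the setting, Section \ref{sec:res} states the results and Section \ref{sec:ex} gives examples. The proofs are in Sections \ref{sec:proof} and \ref{sec:norm}, and the linear algebra is collected in Appendix \ref{app}.

\section{Settings and notations}\label{sec:set}

\subsection{Functional setting}
Throughout, $H$ is an infinite-dimensional complex Banach space and $A$ is \emph{parabolic}: it generates an analytic $C_0$-semigroup and has compact resolvent. Fix $\delta>0$ larger than its growth bound. Let $H_t$, $t\in\R$, be the scale of spaces with norms $\|(\delta-A)^tx\|$. Thus $H_1=D(A)$, the operator $A$ maps $H_t$ to $H_{t-1}$, and $H_{-1}=D(A^*)'$ in the Hilbert case.

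We call $A$ \emph{diagonal} if $H$ is a Hilbert space with a Riesz basis $(e_n)$ of eigenvectors of $A$. We then renorm $H$ so that this basis is orthonormal. The operators of \cite{BH} are diagonal.

\begin{defn}\label{def:tame}
The operator $A$ is \emph{tame} if it is diagonal, or if there are $p>0$, $0<\theta<\min(\pi,\pi/p)$ and radii $\rho_i\to\infty$ such that
\begin{itemize}
\item[--] $\|(z-A)^{-1}\|\le C/|z|$ for large $z$ outside the sector $|\arg(-z)|<\theta/2$;
\item[--] $\|(z-A)^{-1}\|\le\exp(\rho_i^p)$ for $|z|=\rho_i$.
\end{itemize}
\end{defn}

The second alternative is the classical setting of Keldysh's theorem. It holds for relatively compact perturbations of a negative self-adjoint operator whose resolvent is in a Schatten class \cite[Section XI.9]{DS}, \cite[Chapter V]{GK}.

\subsection{Frequency decomposition}
Let $P_\nu$ be the Riesz projection of $A$ at $\nu$, with $P_\nu=0$ if $\nu\notin\sigma(A)$. It acts on every $H_t$. For a finite set $S\subset\sigma(A)$, put $P_S=\sum_{\nu\in S}P_\nu$. We write $A_S$ and $A^S$ for the parts of $A$ in $\Ran P_S$ and $\ker P_S$, and we put $B_S=P_SB$ and $B^S=B-B_S$.

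Fix $\lambda>0$. An eigenvalue $\nu$ is \emph{low} if $\re\nu\ge-\lambda$, and \emph{high} otherwise. When $S$ is the set of low eigenvalues, which we assume nonempty, we write $P_L,A_L,B_L$ for $P_S,A_S,B_S$ and $A_H,B_H$ for $A^S,B^S$. For real $\mu$, set
\[
D_\mu=A-\mu P_L=(A_L-\mu)\oplus A_H,\qquad
\cR=\R\cap\{\nu-\nu':\ \nu\text{ low},\ \nu'\text{ high}\}.
\]
The \emph{resonance set} $\cR$ has finitely many points in each bounded interval. If $\mu>\lambda+\max\re\sigma(A)$, then $D_\mu$ has growth bound less than $-\lambda$.

\begin{defn}
A \emph{finite modification} of $A$ is an operator similar to $M\oplus A^S$, where $S$ is finite and $M$ is a square matrix of any size.
\end{defn}

\subsection{Control setting}
Let $U$ be a Banach space and $B\in\cL(U,H_{-1})$. When $U=\C^m$, we identify $B$ with $(B_1,\dots,B_m)\in H_{-1}^m$. The Fattorini--Hautus condition is
\begin{equation}\label{F}\tag{$F_\lambda$}
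(\nu-A)H+\Ran B=H_{-1}\quad\text{whenever }\re\nu\ge-\lambda.
\end{equation}
By the Hautus test, it says that the finite-dimensional pair $(A_L,B_L)$ is controllable. Equivalently, $B^*$ annihilates no eigenvector of $A^*$ with a low eigenvalue.

A feedback $K$ is \emph{compatible} if $K\in\cL(H_s,U)$ and $B\in\cL(U,H_{s-1})$ for some $s\in[0,1]$. Then $A+BK$ has domain $\{x\in H_s:Ax+BKx\in H\}$. Every $K\in\cL(H,U)$ is compatible, and so is every $K\in\cL(D(A),U)$ when $B$ is bounded. We call $K$ \emph{modal} if $K=KP_S$ for a finite set $S$.

\begin{defn}
An \emph{$F$-equivalence} between $(A,B)$ and $D$ is a pair $(T,K)$, with $K$ compatible and $T$ an isomorphism, such that $T(A+BK)T^{-1}=D$, domains included. For $D=D_\mu$, it is \emph{normalized} if $K\in\cL(H,U)$, $T$ is an automorphism of both $H$ and $H_{-1}$, and
\begin{equation}\label{eq:norm}
TA+BK=D_\mu T\ \text{ in }\cL(H,H_{-1}),\qquad TB=B.
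\end{equation}
\end{defn}

The normalized notion is that of \cite[Definition 3.1]{BH}.

\subsection{Control invariants}\label{sec:inv}
Let $U=\C^m$. For an operator $D$, let $n_j(D,\nu)$ be the number of its Jordan blocks at $\nu$ of size at least $j$. Let $Q_\nu$ be the uncontrollable part of $A$ at $\nu$, that is, the operator induced by $A$ on
\[
\mathcal Q_\nu=P_\nu H\,/\,\operatorname{span}\{A^iP_\nu Bv:\ i\ge0,\ v\in\C^m\}.
\]
For $j\ge1$ and $0\le k\le m$, define
\[
h_j(D,\nu)=n_j(D,\nu)-n_j(Q_\nu,\nu),\qquad
w_k(D,\nu)=\sum_{j\ge1}\big(h_j(D,\nu)-k\big)_+ .
\]
Let $\kappa_1^S\ge\dots\ge\kappa_m^S\ge0$ be the controllability indices of the controllable part of $(A_S,B_S)$. The \emph{margins} of $(A,B)$ are
\[
\tau_k=\sup_{S\text{ finite}}\tau_k(S),\qquad
\tau_k(S)=\sum_{i>k}\kappa_i^S-\sum_{\nu\in S}w_k(A,\nu),\qquad 1\le k\le m .
\]
We shall see that $\tau_k(S)$ is nonnegative and nondecreasing in $S$, and that $\tau_m=0$. Lemma \ref{lem:margin} describes $\tau_k$ without truncations.

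For diagonal $A$, put $a(\nu)=\rank P_\nu$ and $r(\nu)=\rank P_\nu B$, so that $w_k(A,\nu)=(r(\nu)-k)_+$. If moreover $m=2$, Lemma \ref{lem:margin} reads
\begin{equation}\label{eq:tau1}
\tau_1=\min\{\deg p:\ 0\ne p\in\C[z]^2,\ P_\nu Bp(\nu)=0\text{ whenever }r(\nu)=1\},
\end{equation}
with $\min\emptyset=\infty$.

\section{Main results}\label{sec:res}

\subsection{$F$-equivalence results}

\begin{thm}[Existence]\label{thm:exist}
Let $A$ be parabolic, let $U$ be any Banach space, and let $B\in\cL(U,H_{-s})$ with $s\in[0,1]$. The following are equivalent.
\begin{enumerate}
\item[(i)] Condition \eqref{F} holds.
\item[(ii)] Some generator $G$ on $H$ with $(G-A)D(G)\subset\Ran B$ has growth bound less than $-\lambda$.
\item[(iii)] For every $\mu\in\R\setminus\cR$, there is an $F$-equivalence $(T,K)$ between $(A,B)$ and $D_\mu$ with $K=KP_L$.
\end{enumerate}
In (iii), one can arrange that $K$ is a polynomial in $\mu$, that $T-I$ has finite rank, that $T$ is an automorphism of $H_t$ for $-1\le t\le1-s$, and that $P_LTB=P_LB$.
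\end{thm}

The pair is given by \eqref{eq:Z} and \eqref{eq:TK}. These formulas give real $T$ and $K$ when the system is real.

\begin{thm}[Classification]\label{thm:class}
Let $A$ be parabolic, $B\in H_{-1}^m$, and let $D$ be a finite modification of $A$. For $0\le k\le m$, consider the finite sum
\[
d_k=\sum_{\nu\in\C}\big(w_k(D,\nu)-w_k(A,\nu)\big).
\]
The following are equivalent.
\begin{enumerate}
\item[(a)] There is an $F$-equivalence between $(A,B)$ and $D$ with a modal feedback.
\item[(b)] One has $h_j(D,\nu)\ge0$ for all $j$ and $\nu$, and
\[
d_0=0,\qquad d_k\le\tau_k\quad(1\le k\le m).
\]
\end{enumerate}
If $A$ is tame, they are also equivalent to:
\begin{enumerate}
\item[(c)] There is an $F$-equivalence between $(A,B)$ and $D$.
\end{enumerate}
\end{thm}

In particular, this decides every shift, resonant or not.

\begin{cor}\label{cor:mu}
Let $A$ be diagonal, $B\in H_{-1}^m$ and $\mu>\lambda+\max\re\sigma(A)$. There is an $F$-equivalence between $(A,B)$ and $D_\mu$ if and only if \eqref{F} holds and, for $1\le k\le m$,
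\[
\sum_{\nu\ \mathrm{low}}\Big[\big(a(\nu)+r(\nu-\mu)-k\big)_+-\big(a(\nu)-k\big)_+-\big(r(\nu-\mu)-k\big)_+\Big]\le\tau_k .
\]
\end{cor}

\begin{proof}
Only $h_1$ can be nonzero. For low $\nu$ we have $h_1(D_\mu,\nu)=r(\nu)-a(\nu)$, and these numbers are all nonnegative exactly when \eqref{F} holds. Moreover $h_1(D_\mu,\nu-\mu)=a(\nu)+r(\nu-\mu)$. At all other points, $D_\mu$ and $A$ have the same $h_1$. Now apply Theorem \ref{thm:class}.
\end{proof}

\subsection{Normalized $F$-equivalence}
We call $B\in H_{-1}^m$ \emph{decoupled} if $H=H^1\oplus\dots\oplus H^m$, with bounded projections commuting with $A$, and $B_j\in H^j_{-1}$ for each $j$. We then write $\cR_j$ for the resonance set of the part of $A$ in $H^j$. The operators $B$ of \cite[Theorem 3.2]{BH} are decoupled and satisfy \eqref{F}.

\begin{thm}\label{thm:norm}
Let $A$ be parabolic and $U=\C^m$. All equivalences below are with the target $D_\mu$.
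\begin{enumerate}
\item[(1)] Let $B$ be decoupled and satisfy \eqref{F}. For every $\mu\notin\bigcup_j\cR_j$, there is a normalized $F$-equivalence with $K=KP_L$. If $A$ is diagonal, a normalized $F$-equivalence exists if and only if $\mu$ is not in
\[
\mathcal E=\{\nu-\nu':\ \nu\text{ low},\ \nu'\text{ high},\ P_\nu B_j\ne0\text{ and }P_{\nu'}B_j\ne0\text{ for some }j\},
\]
and one can then take $K=KP_L$.
\item[(2)] Let $A$ be diagonal and $\mu\notin\cR$. A given $K=KP_L$ belongs to a normalized $F$-equivalence if and only if both of the following hold. First, some invertible $\tT$ satisfies $\tT(A_L+B_LK)=(A_L-\mu)\tT$ and $\tT B_L=B_L$. Second, with $\Phi(z)=I-K(z-A_L)^{-1}B_L$, there is $C>0$ such that
\begin{equation}\label{eq:equiv}
C^{-1}\|P_\nu Bv\|\le\|P_\nu B\Phi(\nu)v\|\le C\|P_\nu Bv\|\qquad(\nu\text{ high},\ v\in\C^m).
\end{equation}
\item[(3)] Let $A$ be diagonal. If $a(\nu)=m$ for every low $\nu$, then a normalized $F$-equivalence exists for every $B$ satisfying \eqref{F} and every $\mu\notin\cR$. If $a(\nu_0)<m$ for some low $\nu_0$, then for each $t\ge-1$ the set of $B\in H_t^m$ that admit a normalized $F$-equivalence for some $\mu>0$ is meagre.
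\end{enumerate}
\end{thm}

For diagonal $A$, condition \eqref{F} can only hold if $a(\nu)\le m$ for all low $\nu$, and it then holds on an open dense subset of $H_t^m$. So (3) says exactly when the conclusion of \cite[Theorem 3.2]{BH} extends from $(H_B)$ to \eqref{F}.

\begin{remark}[Nonlinear stabilization]
In the setting of \cite[Theorem 1.2]{BH}, the operator $T$ of Theorem \ref{thm:exist} is an automorphism of $H_{-1/2}$, $H$ and $H_{\min(1-s,1/2)}$. The substitution $v=Ty$ turns the closed loop with nonlinearity $\mathcal F$ into $\partial_tv=D_\mu v+T\mathcal F(T^{-1}v)$, to which \cite[Proposition B.1]{BH} applies. Hence that theorem holds with \eqref{F} in place of $(H_B)$. Compare \cite{BT}.
\end{remark}

\section{Applications and examples}\label{sec:ex}

\subsection{Heat equation on an interval}
Consider $\partial_ty=\partial_x^2y$ on $(0,\pi)$ with $y(t,0)=u_1$ and $y(t,\pi)=u_2$. At the eigenvalue $-n^2$, the row $P_\nu B$ is proportional to $(1,-(-1)^n)$. By \eqref{eq:tau1}, $\tau_1=\infty$. Thus $M\oplus A^S$ is reachable exactly when $M$ has size $|S|$ and no eigenvalue of $M\oplus A^S$ carries more than two Jordan blocks. In particular, $D_\mu$ is reachable for \emph{every} $\mu$.

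The inputs $u_1\pm u_2$ are decoupled. By Theorem \ref{thm:norm}(1), the condition $TB=B$ excludes exactly the shifts $n^2-l^2$ with $1\le l^2\le\lambda<n^2$ and $n\equiv l\pmod 2$.

This example also shows that Theorem \ref{thm:class} needs some restriction on $K$. The Neumann Laplacian $G$ satisfies $(G-A)y=B(y(0),y(\pi))$. It is similar to $0\oplus A$, for which $d_0=1$.

Every finite margin occurs as well. Keep $A$ and take $B=(f,A^df)$, where $f$ has nonzero, rapidly decreasing sine coefficients. Then \eqref{eq:tau1} gives $\tau_1=d$. A feedback can therefore create $d$ semisimple double eigenvalues in a finite modification of $A$, but not $d+1$.

\subsection{Heat equation on the circle}
Let $A=\partial_x^2$ on $L^2(\R/2\pi\mathbb Z)$ and $\lambda\ge1$. Two inputs are needed and $0$ is a simple eigenvalue, so $TB=B$ is generically impossible. Here is an explicit instance, for $1\le\lambda<4$:
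\[
f=\sum_{n\ge0}e^{-n}\cos nx,\qquad B_1=f,\qquad B_2=f''+\sin x .
\]
Condition \eqref{F} holds. Since $(A+1)(AB_1-B_2)=0$, the six vectors $A^iB_j$, $0\le i\le2$, are linearly dependent. A normalized $F$-equivalence would give $D_\mu^iB_j=T(A+BK)^iB_j$, so the six vectors $D_\mu^iB_j$ would be dependent too.

Suppose that $p_1(D_\mu)B_1+p_2(D_\mu)B_2=0$ with $\deg p_j\le2$ and $\mu>0$. The high modes give $p_1=-zp_2$, so $\deg p_2\le1$. The modes $1$ and $\sin x$ give $p_2(-\mu)=p_2(-1-\mu)=0$. Hence $p_1=p_2=0$, and no $\mu>0$ admits a normalized $F$-equivalence.

\subsection{Kuramoto--Sivashinsky equation}
Consider $\partial_ty+\partial_x^4y+\beta\partial_x^2y=0$ on $(0,1)$, with $y=u_1$ and $\partial_x^2y=u_2$ at $x=0$, and $y=\partial_x^2y=0$ at $x=1$. Put $\xi_n=n^2\pi^2$. The eigenvalues are $\beta\xi_n-\xi_n^2$, and the rows of $B$ in the sine basis are $\sqrt2\,n\pi\,(\xi_n-\beta,-1)$.

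The multiplicities are at most two and the rows are pairwise independent. So \eqref{F} holds for all real $\beta$ and all $\lambda$, although no change of inputs decouples $B$. A polynomial $p$ as in \eqref{eq:tau1} would satisfy
\[
(\xi-\beta)\,p_1(\beta\xi-\xi^2)=p_2(\beta\xi-\xi^2)
\]
identically in $\xi$, which the parity of the degrees forbids. Hence $\tau_1=\infty$, and $D_\mu$ is reachable if and only if none of its eigenvalues has multiplicity greater than two. This includes the critical values of $\beta$ excluded in \cite{CL,BH}. A different target is reached for this system in \cite{BKS}.

\subsection{Convection--diffusion equations}
Let $A=\Delta+b\cdot\nabla+c$, with smooth coefficients and Dirichlet conditions, on a smooth bounded connected domain of any dimension. Let the control act in a nonempty open subset $\omega$, with $U=L^2(\omega)$. Unique continuation gives \eqref{F} for all $\lambda$. Theorem \ref{thm:exist} then applies whether or not $A$ has Jordan blocks or a basis of eigenvectors. Since $A$ is tame, Theorem \ref{thm:class} applies to any finite family of actuators.

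\section{Main proofs}\label{sec:proof}

\subsection{Proof strategy}
A modal feedback gives a block triangular closed loop, which can be made block diagonal when its blocks have disjoint spectra. This reduces existence to Appendix \ref{app}. For necessity, we encode the Jordan structure of $A+BK$ in the minors of an $m\times m$ meromorphic matrix $\Phi$. A finite margin $\tau_k$ is witnessed by a polynomial $\omega$. Applying an exterior power of $\Phi$ to $\omega$ gives, after a rational correction, a nonzero entire function of size $O(|z|^{\tau_k-d_k})$. This forces $d_k\le\tau_k$.

\subsection{Existence of $F$-equivalences}

\begin{lem}\label{lem:dec}
Let $B\in\cL(U,H_{-s})$, $s\in[0,1]$, $K=KP_S$ and $\hA=A_S+B_SK$. Assume that $\sigma(\hA)\cap\sigma(A^S)=\emptyset$. Let $\Gamma$ be a union of small positively oriented circles around the eigenvalues of $\hA$, and put
\begin{equation}\label{eq:Z}
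Z=-\frac1{2\pi i}\int_\Gamma(z-A^S)^{-1}B^SK(z-\hA)^{-1}\,dz,\qquad T_0=I+ZP_S .
\end{equation}
Then $T_0$ is an automorphism of $H_t$ for $-1\le t\le1-s$, and $(T_0,K)$ is an $F$-equivalence between $(A,B)$ and $\hA\oplus A^S$. The identity $T_0(A+BK)=(\hA\oplus A^S)T_0$ holds in $\cL(H,H_{-1})$.
\end{lem}

\begin{proof}
The operator $Z$ maps $\Ran P_S$ into $H_{1-s}\cap\ker P_S$. So $T_0$ is bounded on these spaces $H_t$, with inverse $I-ZP_S$. Moreover
\begin{equation}\label{eq:syl}
A^SZ-Z\hA=\frac1{2\pi i}\int_\Gamma\Big[B^SK(z-\hA)^{-1}-(z-A^S)^{-1}B^SK\Big]dz=B^SK .
\end{equation}
This is the only nontrivial block of the stated identity. It follows that, for $x\in H$, we have $(A+BK)x\in H$ if and only if $T_0x\in D(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Assume (i), and choose a finite-dimensional $U_0\subset U$ with $B_LU_0=B_LU$. Lemma \ref{lem:shift} gives an invertible $\tT$ and a feedback $K=KP_L$ with values in $U_0$, polynomial in $\mu$, such that $\tT\hA=(A_L-\mu)\tT$ and $\tT B_L=B_L$. If $\mu\notin\cR$, Lemma \ref{lem:dec} applies, and $T=(\tT\oplus I)T_0$ has all the stated properties.

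For (iii)$\Rightarrow$(ii), take $\mu$ large and $G=A+BK$.

If (i) fails, there are a low $\nu$ and a nonzero linear form $f=fP_L$ with $f(\nu-A)=0$ and $fB=0$. For any $G$ with $(G-A)D(G)\subset\Ran B$, the form $f$ vanishes on $\Ran(\nu-G)$. So $\nu\in\sigma(G)$, and (ii) fails.
\end{proof}

\subsection{Necessary conditions}
Let $U=\C^m$ and let $K$ be compatible, with exponent $s$. The operators $K'=K(\delta-A)^{-s}$ and $B'=(\delta-A)^{s-1}B$ are bounded from and into $H$, respectively. Consider the meromorphic matrix
\begin{equation}\label{eq:Phi}
\Phi(z)=I-K(z-A)^{-1}B=I-K'(\delta-A)(z-A)^{-1}B'.
\end{equation}
As $z\to+\infty$, $(\delta-A)(z-A)^{-1}$ tends to $0$ strongly, so $\Phi(z)\to I$.

Let $G$ denote $A+BK$ viewed as an operator on $H_{s-1}$ with domain $H_s$. If $z\notin\sigma(A)$ and $\det\Phi(z)\ne0$, then
\[
(z-G)^{-1}=(z-A)^{-1}+(z-A)^{-1}B\,\Phi(z)^{-1}K(z-A)^{-1}.
\]
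Hence $G$ has compact resolvent. Its root vectors and their images lie in $H_s\subset H$, so they are exactly the root vectors of $A+BK$ on $H$.

Fix $\nu\in\C$. Let $\cO$ be the ring of germs of holomorphic functions at $\nu$, and $\cO(E)$ the module of germs with values in $E$. The root space $\mathcal G_\nu$ of $G$ at $\nu$ is an $\cO$-module, with $z$ acting as $G$. Likewise $z$ acts on $\mathcal Q_\nu$ as $Q_\nu$.

Let $N_S$ be the polynomial matrix attached to $(A_S,B_S)$ by Lemma \ref{lem:frac}. It is invertible outside $S$. If $\nu\in S$ or $\nu\notin\sigma(A)$, then
\begin{equation}\label{eq:lattice}
N_S\cO^m=\{u\in\cO^m:\ (z-A)^{-1}Bu(z)\text{ is holomorphic at }\nu\}.
\end{equation}
We write $N_\nu$ for any such $N_S$. It is unique up to an invertible germ on the right.

\begin{lem}\label{lem:local}
The matrix $\Phi N_\nu$ is holomorphic at $\nu$, and there is an exact sequence
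\[
0\to\cO^m/\Phi N_\nu\cO^m\to\mathcal G_\nu\to\mathcal Q_\nu\to0 .
\]
\end{lem}

\begin{proof}
The first claim follows from \eqref{eq:lattice}. Put $\mathcal X=\cO(H_s)$ and $\mathcal Y=\cO(H_{s-1})$. The map $y\mapsto\operatorname{Res}_\nu(z-G)^{-1}y(z)$ from $\mathcal Y$ to $\mathcal G_\nu$ is $\cO$-linear and onto. The other polar coefficients of $(z-G)^{-1}y(z)$ are obtained from the residue by applying powers of $G-\nu$. So the kernel is $(z-G)\mathcal X$, and $\mathcal G_\nu\cong\mathcal Y/(z-G)\mathcal X$.

Consider the map $\cO^m\to\mathcal Y/(z-G)\mathcal X$ induced by $B$. Its cokernel is $\mathcal Y/((z-A)\mathcal X+B\cO^m)$, which does not depend on $K$. Taking $K=0$ identifies it with $\mathcal Q_\nu$.

A germ $v$ is in its kernel if and only if $Bv=(z-A)x-BKx$ for some $x\in\mathcal X$. Writing $u=v+Kx$, this means that $x=(z-A)^{-1}Bu$ is holomorphic and $v=\Phi u$. By \eqref{eq:lattice}, the kernel is $\Phi N_\nu\cO^m$.
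\end{proof}

Let $c_1\ge\dots\ge c_m\ge0$ be the exponents in the Smith form of $\Phi N_\nu$ over $\cO$. The submodule in Lemma \ref{lem:local} has type $(c_i)$, and the minors of $\Phi N_\nu$ of size $m-k$ vanish to order at least $\sum_{i>k}c_i$. Write $M^{[k]}=\bigwedge^{m-k}M$ for the matrix of these minors, acting on $E_k=\bigwedge^{m-k}\C^m$. Lemma \ref{lem:LR} gives
\begin{equation}\label{eq:orders}
\begin{gathered}
h_j(G,\nu)\ge0,\qquad w_m(G,\nu)=0,\qquad \operatorname{ord}_\nu\det(\Phi N_\nu)=w_0(G,\nu),\\
\operatorname{ord}_\nu(\Phi N_\nu)^{[k]}\ge w_k(G,\nu)\qquad(1\le k<m).
\end{gathered}
\end{equation}
Taking $K=0$, the same holds with $A$ and $N_\nu$ in place of $G$ and $\Phi N_\nu$. In particular $\tau_m(S)=0$, and for $1\le k<m$,
\[
\Lambda_\nu:=(z-\nu)^{-w_k(A,\nu)}N_\nu^{[k]}\,\cO(E_k)\subset\cO(E_k),
\]
with equality when $\nu\notin\sigma(A)$.

\begin{lem}\label{lem:margin}
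Let $1\le k<m$. Then $\tau_k(S)$ is the least degree of a nonzero $E_k$-valued polynomial that belongs to $\Lambda_\nu$ for all $\nu\in S$. Moreover $\tau_k$ is the least degree of one that belongs to every $\Lambda_\nu$, and $\tau_k=\infty$ if there is none.
\end{lem}

\begin{proof}
Let $\chi=\prod_{\nu\in S}(z-\nu)^{w_k(A,\nu)}$, which divides $N_S^{[k]}$. A polynomial $\omega$ belongs to $\Lambda_\nu$ for all $\nu\in S$ if and only if $\eta=(N_S^{[k]})^{-1}\chi\omega$ has no pole in $S$. As $N_S$ is invertible elsewhere, these $\omega$ are exactly the $\chi^{-1}N_S^{[k]}\eta$ with $\eta$ a polynomial.

By Lemma \ref{lem:frac}, the leading coefficients of the columns of $N_S^{[k]}$ form a basis of $E_k$, and their degrees are the sums of $m-k$ of the $\kappa_i^S$. Leading terms of different columns cannot cancel. So the least degree of $N_S^{[k]}\eta$ with $\eta\ne0$ is $\sum_{i>k}\kappa_i^S$. This proves the first claim, and shows that $\tau_k(S)$ is nonnegative and nondecreasing.

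A nonzero polynomial lying in every $\Lambda_\nu$ thus has degree at least $\tau_k$. If $\tau_k<\infty$, consider for each $S$ the space of polynomials of degree at most $\tau_k$ lying in $\Lambda_\nu$ for all $\nu\in S$. These spaces are nonzero, finite-dimensional and decreasing in $S$. Their intersection is therefore nonzero.
\end{proof}

\begin{lem}\label{lem:liouville}
Assume that $K$ is modal or that $A$ is tame. Let $F$ be an entire function with values in a finite-dimensional space, and let $n\in\mathbb Z$ and $l\ge1$. If $\|F(z)\|\le C|z|^n\|\Phi(z)\|^l$ for large $z\notin\sigma(A)$, then $F(z)=O(|z|^n)$.
\end{lem}

\begin{proof}
If $K$ is modal, $\Phi$ is bounded near infinity and there is nothing to prove.

Let $A$ be diagonal, with $Ae_i=\lambda_ie_i$. By \eqref{eq:Phi} and the Cauchy--Schwarz inequality,
\[
\Phi(z)=I-\sum_i\frac{\delta-\lambda_i}{z-\lambda_i}\,\alpha_i,\qquad
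\alpha_i=\langle B'\cdot,e_i\rangle K'e_i,\qquad \sum_i\|\alpha_i\|<\infty .
\]
The mean of $|z-\lambda_i|^{-1}$ over the disc $|z|\le\rho$ is at most $C/(\rho+|\lambda_i|)$. Hence the mean of $\|\Phi\|$ over this disc is bounded uniformly in $\rho\ge1$. The function $\|F\|^{1/l}$ is subharmonic. For large $z$, its mean over the disc of centre $z$ and radius $|z|/2$ is therefore $O(|z|^{n/l})$, and this bounds its value at $z$.

In the other case of Definition \ref{def:tame}, $\Phi$ is bounded for large $z$ outside the sector, and so is $z^{-n}F(z)$. On the circles $|z|=\rho_i$, the latter function is $O(\exp(C\rho_i^p))$. Choose $p<p'<\pi/\theta$. Apply the maximum principle to $z^{-n}F(z)\exp(-\varepsilon(-z)^{p'})$ on the part of the sector between a fixed large circle and $|z|=\rho_i$. Letting $i\to\infty$ and then $\varepsilon\to0$ shows that $z^{-n}F(z)$ is bounded there too.
\end{proof}

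\subsection{Last step}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Clearly (a) implies (c).

\emph{Necessity of (b).} Let $A+BK$ be similar to $D$, with $K$ modal or $A$ tame. Then \eqref{eq:orders} holds with $D$ in place of $G$. This gives $h_j(D,\nu)\ge0$ and $d_m=0=\tau_m$. Since $D$ is a finite modification of $A$, the function
\[
R_k(z)=\prod_{\nu\in\C}(z-\nu)^{w_k(D,\nu)-w_k(A,\nu)}
\]
is rational, and $R_k(z)\sim z^{d_k}$ at infinity.

By \eqref{eq:orders}, $\det\Phi/R_0$ is entire and has no zeros. By Lemma \ref{lem:liouville} it is a polynomial, hence a nonzero constant. As $\Phi(z)\to I$ when $z\to+\infty$, we get $d_0=0$.

Now let $1\le k<m$ and $\tau_k<\infty$. Take a nonzero polynomial $\omega$ of degree $\tau_k$ lying in every $\Lambda_\nu$. Near any point $\nu$ there is a holomorphic $\eta$ such that
\[
\Phi^{[k]}\omega=(z-\nu)^{-w_k(A,\nu)}(\Phi N_\nu)^{[k]}\eta .
\]
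By \eqref{eq:orders}, this has order at least $w_k(D,\nu)-w_k(A,\nu)$ at $\nu$. Hence $F=\Phi^{[k]}\omega/R_k$ is entire. It is not identically zero, because $\det\Phi\not\equiv0$. For large $z$,
\[
\|F(z)\|\le C|z|^{\tau_k-d_k}\|\Phi(z)\|^{m-k}.
\]
Lemma \ref{lem:liouville} gives $F(z)=O(|z|^{\tau_k-d_k})$, and so $d_k\le\tau_k$.

\emph{Sufficiency of (b).} Write $D\cong M\oplus A^S$. We may enlarge $S$, moving the corresponding blocks of $A$ into $M$. Since $\tau_k(S)$ is a nondecreasing integer, we may thus assume that
\[
\sigma(M)\cap\sigma(A^S)=\emptyset,\qquad d_k\le\tau_k(S)\quad(1\le k\le m).
\]
The equality $d_0=0$ says that $M$ has size $\rank P_S$. Computed with respect to the pair $(A_S,B_S)$, the numbers $h_j(M,\nu)$ are nonnegative, and
\[
\sum_\nu w_k(M,\nu)=d_k+\sum_{\nu\in S}w_k(A,\nu)\le\sum_{i>k}\kappa_i^S .
\]
Proposition \ref{prop:RZ} gives $K=KP_S$ such that $A_S+B_SK$ is similar to $M$. Lemma \ref{lem:dec} then gives (a).
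\end{proof}

\section{The condition $TB=B$}\label{sec:norm}

We now prove Theorem \ref{thm:norm}. For $K=KP_L$, put $\hA=A_L+B_LK$, and note that
\begin{equation}\label{eq:inv}
\Phi(z)^{-1}=I+K(z-\hA)^{-1}B_L .
\end{equation}
We also use the following invariant. A normalized $F$-equivalence maps $(z-A)H+\Ran B$ onto $(z-D_\mu)H+\Ran B$. So these two subspaces of $H_{-1}$ have the same codimension, which we call the \emph{defect} at $z$.

\subsection{Decoupled inputs}

\begin{proof}[Proof of (1)]
Each block satisfies \eqref{F}, so for existence we may take $m=1$ and $\mu\notin\cR$. Let $\chi$ be the characteristic polynomial of $A_L$. Lemma \ref{lem:shift} gives $(\tT,K)$ with $\Phi(z)=\chi(z+\mu)/\chi(z)$. This rational function equals $1$ at infinity, and its zeros and poles avoid $\sigma(A_H)$. Hence $\Phi(A_H)$ is an automorphism of the high-frequency part of each $H_t$, and it commutes with $A_H$. By \eqref{eq:Z}, \eqref{eq:inv} and partial fractions,
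\[
ZB_L=-\frac1{2\pi i}\int_\Gamma\big(\Phi(z)^{-1}-1\big)(z-A_H)^{-1}B_H\,dz=\big(\Phi(A_H)^{-1}-I\big)B_H .
\]
Therefore $T=(\tT\oplus\Phi(A_H))T_0$ satisfies \eqref{eq:norm}.

Let $A$ be diagonal and $\mu\notin\mathcal E$. In each block, $B_j$ has no component along the high eigenspaces that resonate with a low eigenvalue of that block. Split off these eigenspaces, take $T=I$ and $K=0$ on them, and apply the construction above to the rest.

Conversely, let $z$ be a high eigenvalue. Let $a_j$ be its multiplicity in $H^j$, and let $r_j=\rank P_zB_j\in\{0,1\}$. Let $\epsilon_j=1$ if $z+\mu$ is a low eigenvalue in $H^j$, and $\epsilon_j=0$ otherwise. By \eqref{F}, such a low eigenvalue is simple in $H^j$ and $P_{z+\mu}B_j\ne0$. The defects of $A$ and of $D_\mu$ at $z$ are thus
\[
\sum_j(a_j-r_j)\qquad\text{and}\qquad\sum_j\big(a_j+\epsilon_j-\max(\epsilon_j,r_j)\big).
\]
They differ by $\sum_j\min(\epsilon_j,r_j)$. If $\mu\in\mathcal E$, this is positive for some $z$.
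\end{proof}

\subsection{Low-frequency feedbacks}

\begin{proof}[Proof of (2)]
The operator $A+BK$ is block triangular, with diagonal blocks $\hA$ and $A_H$. If it is similar to $D_\mu$, then counting algebraic multiplicities gives $\sigma(\hA)=\sigma(A_L)-\mu$. So this equality holds on either side of the claimed equivalence, and Lemma \ref{lem:dec} applies.

A similarity between $\hA\oplus A_H$ and $D_\mu$ respects Riesz projections. Hence the similarities between $A+BK$ and $D_\mu$ are the operators
\[
T=\Big(\tT\oplus\bigoplus_{\nu\ \mathrm{high}}C_\nu\Big)T_0 ,
\]
where $\tT$ is invertible with $\tT\hA=(A_L-\mu)\tT$, and the $C_\nu\in GL(P_\nu H)$ and their inverses are uniformly bounded. They are all automorphisms of $H_{-1}$ as well.

For high $\nu$, \eqref{eq:syl} gives $P_\nu Z=P_\nu BK(\nu-\hA)^{-1}$. By \eqref{eq:inv}, $P_\nu T_0B=P_\nu B\Phi(\nu)^{-1}$. So $TB=B$ is equivalent to
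\[
\tT B_L=B_L,\qquad C_\nu P_\nu B=P_\nu B\Phi(\nu)\quad(\nu\text{ high}).
\]
The second condition implies \eqref{eq:equiv}. Conversely, under \eqref{eq:equiv} it defines automorphisms $C_\nu$ of $\Ran P_\nu B$, uniformly bounded together with their inverses. We extend them by the identity on the orthogonal complement.
\end{proof}

\subsection{Generic inputs}

\begin{proof}[Proof of (3)]
Suppose that $a(\nu)=m$ for all low $\nu$ and that \eqref{F} holds. Then $P_\nu B$ identifies $\C^m$ with $P_\nu H$ for each low $\nu$. So $(A_L,B_L)$ is the direct sum of $m$ copies of one single-input system. Applying Lemma \ref{lem:shift} to each copy gives a scalar matrix $\Phi(z)$. If $\mu\notin\cR$, this scalar is bounded away from $0$ and $\infty$ on the high eigenvalues. Thus \eqref{eq:equiv} holds and (2) applies.

Now suppose that $a(\nu_0)<m$ with $\nu_0$ low. Let $\cR_0\subset\cR$ consist of the real differences $\nu-\nu'$ with $\nu$ low, $\nu'$ high and $a(\nu)+a(\nu')>m$.

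\emph{Step 1: the shifts in $\cR_0$.} For a residual set of $B$, every $P_\nu B$ has maximal rank. For such a $B$ and $\mu=\nu-\nu'\in\cR_0$, the defect of $A$ at $\nu'$ is $(a(\nu')-m)_+$. That of $D_\mu$ is at least $a(\nu)+a(\nu')-m$, which is larger. So there is no normalized $F$-equivalence.

\emph{Step 2: closed sets.} Let $J\subset(0,\infty)\setminus\cR_0$ be compact and $n\ge1$. Let $\mathcal C_{J,n}$ be the set of $B\in H_t^m$ for which \eqref{eq:norm} has a solution with $\mu\in J$ and
\[
\|T\|_{\cL(H)},\ \|T\|_{\cL(H_{-1})},\ \|K\|_{\cL(H,\C^m)}\le n .
\]
Here we do not require $T$ to be invertible. This set is closed. Indeed, if $B$ converges in norm, then along a subsequence $\mu$ converges and $T$, $K$ converge in the weak operator topologies, and \eqref{eq:norm} passes to the limit. Since $(0,\infty)\setminus\cR_0$ is $\sigma$-compact, it remains to find a dense set of $B$ for which \eqref{eq:norm} has no solution with $\mu\in(0,\infty)\setminus\cR_0$.

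\emph{Step 3: a dense family.} Approximate a given control operator by some $B_S=P_SB_S$, where the finite set $S$ contains the low eigenvalues. Put $S_1=\{\nu\in S:a(\nu)\ge m\}$. Fix a unit vector $e\in P_{\nu_0}H$ and let $\ell(v)=\langle P_{\nu_0}B_Sv,e\rangle$. After a small perturbation of $B_S$, we may assume that:
\begin{itemize}
\item[--] $\ell\ne0$, and $P_\nu B_S$ is injective for $\nu\in S_1$;
\item[--] $\ell$ does not vanish on $\ker P_\nu B_S$ for $\nu\in S\setminus(S_1\cup\{\nu_0\})$.
\end{itemize}
Choose coordinates on $\C^m$ whose first one is $\ell$. By interpolation, there is a polynomial vector $p=(p_1,\dots,p_m)$ with
\[
p_1(z)=z-\nu_0,\qquad 0\ne p(\nu)\in\ker P_\nu B_S\quad(\nu\in S\setminus S_1).
\]
It vanishes nowhere. Split $\sigma(A)\setminus S$ into infinite sets $\Sigma_2,\dots,\Sigma_m$, and choose unit vectors $f_\nu\in P_\nu H$. Define $B$ by $P_SB=B_S$ and
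\[
P_\nu Bv=\varepsilon_\nu\big(p_j(\nu)v_1-p_1(\nu)v_j\big)f_\nu\qquad(\nu\in\Sigma_j).
\]
Take $\varepsilon_\nu>0$ so small that $B$ has values in every $H_{t'}$ and is as close to $B_S$ as we wish.

\emph{Step 4: there is no solution.} Let $u(z)=p(z)\prod_{\nu\in S_1}(z-\nu)$. Then $P_\nu Bu(\nu)=0$ for all $\nu$. Hence
\[
x(z)=\sum_{\nu\in\sigma(A)}P_\nu B\,\frac{u(z)-u(\nu)}{z-\nu}
\]
is an $H$-valued polynomial, of degree less than $\deg u$, and $(z-A)x(z)=Bu(z)$.

Suppose that \eqref{eq:norm} holds for some $\mu\in(0,\infty)\setminus\cR_0$. Then
\[
(z-D_\mu)Tx(z)=B\tilde u(z),\qquad \tilde u=u-Kx,\qquad \deg\tilde u=\deg u .
\]
Applying $P_\nu$ gives $P_\nu B\tilde u(\nu)=0$ for high $\nu$, and $P_\nu B\tilde u(\nu-\mu)=0$ for low $\nu$. In particular $p_j\tilde u_1-p_1\tilde u_j$ vanishes on $\Sigma_j$, hence identically. As $p$ vanishes nowhere, $\tilde u=qp$ for a scalar polynomial $q$, and $\deg q=|S_1|$.

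By injectivity, $q$ vanishes at $\nu$ for each high $\nu\in S_1$, and at $\nu-\mu$ for each low $\nu\in S_1$. It also vanishes at $\nu_0-\mu$, because
\[
0=\ell\big(\tilde u(\nu_0-\mu)\big)=-\mu\,q(\nu_0-\mu).
\]
These $|S_1|+1$ points are distinct. Indeed, an equality $\nu-\mu=\nu'$ with $\nu$ low and $\nu'\in S_1$ high would put $\mu$ in $\cR_0$. This contradicts $\deg q=|S_1|$.
\end{proof}

\appendix
\section{Finite-dimensional $F$-equivalence}\label{app}

Here $(A_0,B_0)$ is a finite-dimensional pair with $m$ inputs, and $\kappa_1\ge\dots\ge\kappa_m\ge0$ are the controllability indices of its controllable part. The first lemma is standard \cite{Kai}.

\begin{lem}\label{lem:frac}
There are polynomial matrices $X$ and $N$ with $(z-A_0)X=B_0N$ and the following properties.
\begin{enumerate}
\item[(a)] The $i$-th column of $N$ has degree $\kappa_i$, and the leading coefficients $v_1,\dots,v_m$ of the columns form a basis of $\C^m$.
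\item[(b)] The $i$-th column of $X$ has degree $\kappa_i-1$, and is zero if $\kappa_i=0$. The $\sum_i\kappa_i$ coefficients of these columns form a basis of the controllable subspace.
\item[(c)] At any point, the holomorphic germs $(x,u)$ solving $(z-A_0)x=B_0u$ are the $(Xg,Ng)$ with $g\in\cO^m$.
\end{enumerate}
\end{lem}

\begin{proof}
The uncontrollable component of such an $x$ vanishes, so we may assume that the pair is controllable. By \cite{Bru}, changes of state and input coordinates and a feedback turn it into $m$ chains of integrators, of lengths $\kappa_i$. In that form, take $N=\operatorname{diag}(z^{\kappa_i})$, and let the $i$-th column of $X$ be $(1,z,\dots,z^{\kappa_i-1})$ in the $i$-th chain. The three properties survive changes of coordinates. They also survive a feedback $F$, which replaces $N$ by $N+FX$.
\end{proof}

The next lemma is an explicit multi-input form of the finite-dimensional result used in \cite{BH}, for which see \cite{Cor}.

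\begin{lem}\label{lem:shift}
Let $(A_0,B_0)$ be controllable. The identities
\begin{equation}\label{eq:TK}
\tT X(z)=X(z+\mu),\qquad KX(z)=N(z)-N(z+\mu)
\end{equation}
define matrices $\tT$ and $K$ that are polynomial in $\mu$. They satisfy $\det\tT=1$ and
\[
\tT(A_0+B_0K)=(A_0-\mu)\tT,\qquad \tT B_0=B_0,\qquad I-K(z-A_0)^{-1}B_0=N(z+\mu)N(z)^{-1}.
\]
For $m=1$, one can take for $N$ the characteristic polynomial of $A_0$.
\end{lem}

\begin{proof}
The $i$-th columns of the right-hand sides of \eqref{eq:TK} have degree less than $\kappa_i$. So \eqref{eq:TK} prescribes $\tT$ and $K$ on the basis in Lemma \ref{lem:frac}(b), and $\tT$ is unipotent. The leading coefficient of the $i$-th column of $X$ is $B_0v_i$, and $\tT$ fixes it. If $\kappa_i=0$, then $B_0v_i=0$. Hence $\tT B_0=B_0$, and
\[
\tT(z-A_0-B_0K)X(z)=B_0N(z+\mu)=(z+\mu-A_0)\tT X(z).
\]
The values of $X$ span the state space, so the conjugacy follows. The third identity restates $N-KX=N(\cdot+\mu)$. For $m=1$, the polynomial $N$ has degree equal to the dimension and $N(A_0)B_0=0$, which identifies it up to a constant factor.
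\end{proof}

A finite-dimensional $\cO$-module has a \emph{type}, the partition formed by the sizes of its Jordan blocks. We use the following theorem of Klein \cite{Kle}; see also \cite[Section 2]{Ful}. Over a discrete valuation ring, a module of type $d$ has a submodule of type $c$ with quotient of type $q$ if and only if $q\subset d$ and there is a Littlewood--Richardson tableau of shape $d/q$ and content $c$.

\begin{lem}\label{lem:LR}
Let $d$ and $q$ be partitions, and put $h_j=\#\{i:d_i\ge j\}-\#\{i:q_i\ge j\}$. If a module of type $d$ has a submodule of type $c$ with quotient of type $q$, then all $h_j\ge0$ and
\[
\sum_{i>k}c_i\ge\sum_j(h_j-k)_+\qquad(k\ge0),
\]
with equality for $k=0$. Conversely, if all $h_j\ge0$, there is such a submodule with equality for every $k$.
\end{lem}

\begin{proof}
The $j$-th column of $d/q$ has $h_j$ boxes. Entries increase strictly down a column, so at least $(h_j-k)_+$ of them exceed $k$. Conversely, fill the $j$-th column with $1,\dots,h_j$. The rows are weakly increasing, and each entry $i+1$ lies directly below an entry $i$. This is a Littlewood--Richardson tableau, and it gives equality.
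\end{proof}

Rosenbrock's theorem \cite{Rosenbrock,Kai} concerns a controllable pair and a matrix $M$ of the same size, whose invariant polynomials have degrees $\delta_1\ge\delta_2\ge\cdots$. It states that $M$ is similar to some $A_0+B_0K$ if and only if $\sum_{i>k}\delta_i\le\sum_{i>k}\kappa_i$ for $1\le k\le m$. The uncontrollable case is due to Zaballa \cite{Zab}. We prove the form of it that we need, with $h_j$ and $w_k$ defined for $(A_0,B_0)$ as in Section \ref{sec:inv}.

\begin{prop}\label{prop:RZ}
Let $M$ have the same size as $A_0$. Assume that $h_j(M,\nu)\ge0$ for all $j$ and $\nu$, and that $\sum_\nu w_k(M,\nu)\le\sum_{i>k}\kappa_i$ for $1\le k\le m$. Then $M$ is similar to $A_0+B_0K$ for some $K$.
\end{prop}

\begin{proof}
Write the Kalman decomposition as
\[
A_0=\begin{pmatrix}A_c&Y_0\\0&A_u\end{pmatrix},\qquad B_0=\begin{pmatrix}B_c\\0\end{pmatrix}.
\]
Apply the converse part of Lemma \ref{lem:LR} in each root space of $M$. This gives an invariant subspace whose quotient operator is similar to $A_u$. The invariant polynomials of the restriction of $M$ to it have degrees $\delta_i$ with $\sum_{i>k}\delta_i=\sum_\nu w_k(M,\nu)$. By Rosenbrock's theorem, this restriction is similar to some $\hA=A_c+B_cK_c$. So $M$ is similar to $\left(\begin{smallmatrix}\hA&Y\\0&A_u\end{smallmatrix}\right)$ for some $Y$.

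Choose $F$ such that $\hA+B_cF$ and $A_u$ have disjoint spectra, and solve $(\hA+B_cF)W-WA_u=Y_0-Y$. With $K=(K_c,-FW)$,
\[
\begin{pmatrix}I&W\\0&I\end{pmatrix}(A_0+B_0K)=\begin{pmatrix}\hA&Y\\0&A_u\end{pmatrix}\begin{pmatrix}I&W\\0&I\end{pmatrix}.\qedhere
\]
\end{proof}

\end{document}
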